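\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Note on Rigidity and Smoothing\\ of Unions of Two Elliptic Scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Two non-zero 2-torsion points on an elliptic normal curve $E\subset\PP^{n-1}$ of degree $n\ge5$ determine two smooth scrolls through $E$, whose union $Z$ has the numerical invariants of a bielliptic surface. Ciliberto and Hulek \cite{CH1} proved that for odd $n$ all small deformations of $Z$ are unions of the same kind, and that for even $n$ the surface $Z$ is a limit of smooth bielliptic surfaces. They also showed that the Hilbert scheme is smooth at $[Z]$, of dimension $n^2$ and $n^2+1$ respectively. The case $n=5$ goes back to their appendix to \cite{ADHPR2}. This note gives short proofs of all these statements.

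As in \cite{CH1}, the smoothing is the quotient by $\ZZ_2\times\ZZ_2$ of the product of $E$ with a family of elliptic curves degenerating to a quadrilateral. The difference is that we define this family by two quadrics in a space of matrices acting on $\PP^{n-1}$, so that the embedding is just multiplication of a vector by a matrix. This removes the Shioda modular surface, the construction and descent of a polarization, the theta identity needed for $n\equiv2\bmod4$, and Reider's theorem. A related quotient construction, with plane cubics and $\ZZ_3\times\ZZ_3$, appears in \cite[\S1]{ADHPR1}. The cohomology of the normal bundle of $Z$ is read off from one filtration, for both parities at once. Neither the isomorphism type of the scrolls nor Atiyah's classification of vector bundles is needed, and no separate argument is required to decide between the values $n^2+1$ and $n^2+2$.

\section{The two scrolls}
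We work over $\CC$. Let $\PP=\PP^{n-1}$ be the space of lines in $V=\CC^n$, where $n\ge5$. Let $E\subset\PP$ be an elliptic normal curve of degree $n$ and put $L=\OO_E(1)$. By Riemann--Roch,
\begin{equation}\label{span}
\text{every effective divisor of degree $d\le4$ on $E$ spans a $\PP^{d-1}$.}
\end{equation}
Fix distinct non-zero 2-torsion points $P_1,P_2\in E$ and write $\tau_i$ for translation by $P_i$. The \emph{scroll} $X_i$ is the union of the lines $\langle x,x+P_i\rangle$, $x\in E$. We set $Z=X_1\cup X_2$, with its reduced structure. The following facts are known; the argument for (i) is a special case of one in \cite[\S3]{CH2}.

\begin{proposition}\label{scrolls}
\begin{enumerate}
\item[{\rm(i)}] $X_i$ is a smooth surface of degree $n$. It is a $\PP^1$-bundle over $E/\langle P_i\rangle$ with fibres $\langle x,x+P_i\rangle$, and the projection restricts to the quotient map on $E$.
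\item[{\rm(ii)}] $X_1\cap X_2=E$, and the two scrolls have distinct tangent planes at each point of $E$.
\item[{\rm(iii)}] The line bundle $T=N_{E/X_1}\otimes N_{E/X_2}$ has degree $0$. It is trivial if and only if $n$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{span}, two distinct secants of $E$ can meet only in a common end point.

(i) Let $Y_i=\PP(L^{-1}\oplus\tau_i^*L^{-1})\subset E\times\PP$ be the $\PP^1$-bundle with fibre $\langle x,x+P_i\rangle$ over $x$. The involution $\tau_i\times\mathrm{id}$ acts freely on $Y_i$. The quotient is a $\PP^1$-bundle over $E/\langle P_i\rangle$, and by the observation just made it maps bijectively onto $X_i$. Locally $Y_i\to\PP$ has the form $(z,[r:s])\mapsto[rv(z)+sw(z)]$, where $v,w$ lift $x,x+P_i$ to $V$. The vectors $v,v',w,w'$ are independent by \eqref{span}, so this map is an immersion. Hence the quotient is embedded as $X_i$, and $2\deg X_i=\deg(L\oplus\tau_i^*L)=2n$.

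(ii) The first assertion follows from the same observation. At $x\in E$ the two tangent planes together contain the tangent line of $E$ and the points $x+P_1$, $x+P_2$. By \eqref{span} these span a $\PP^3$.

(iii) The \'etale map $Y_i\to X_i$ takes the section $\PP(L^{-1})$ isomorphically onto $E$. Thus $N_{E/X_i}=L\otimes\tau_i^*L^{-1}$, which is the point $nP_i$ of $\operatorname{Pic}^0E\cong E$. So $T$ corresponds to $n(P_1+P_2)$, and $P_1+P_2$ has order $2$.
\end{proof}

By (i) and (ii), near each point of $E$ there are holomorphic coordinates $z,y_1,y_2,w_1,\dots,w_{n-4}$ on $\PP$ in which
\begin{equation}\label{coord}
X_i=\{y_i=w=0\},\quad E=\{y_1=y_2=w=0\},\quad Z=\{y_1y_2=w=0\}.
\end{equation}
In particular $Z$ is obtained by gluing the scrolls along $E$, that is,
\begin{equation}\label{glue}
\OO_Z=\ker(\OO_{X_1}\oplus\OO_{X_2}\to\OO_E).
\end{equation}

\section{Rigidity in odd degree}
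The parity of $n$ is arbitrary until Theorem \ref{rigidity}. We write $N_Y$ for the normal sheaf of a subscheme $Y\subset\PP$. The bundle $N_E$ has degree $n^2$, and by the Euler sequence it is a quotient of $L^{\oplus n}$. Therefore
\begin{equation}\label{NE}
h^1(N_E)=0,\qquad h^0(N_E)=n^2.
\end{equation}
The next vanishing statement is also a step in \cite{CH1}. Our proof uses a different exact sequence.

\begin{lemma}\label{vanishing}
All cohomology groups of $N_{X_i}(-E)$ are zero.
\end{lemma}

\begin{proof}
Put $X=X_i$, $F=E/\langle P_i\rangle$ and $M=(T_\PP|_X)/T_{X/F}$. Since $T_F$ is trivial, we have $T_X/T_{X/F}\cong\OO_X$, and hence an exact sequence
$$
0\to\OO_X(-E)\to M(-E)\to N_X(-E)\to0 .
$$
On a ruling $f$ we have $M|_f=N_f=\OO_f(1)^{\oplus(n-2)}$ and $E.f=2$. So $M(-E)$ has no cohomology on any ruling, and therefore none on $X$. The same is true on $X$ of $\OO_X(-E)$. Indeed, the maps $H^j(\OO_F)=H^j(\OO_X)\to H^j(\OO_E)$ are induced by the isogeny $E\to F$, so they are bijective.
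\end{proof}

\begin{proposition}\label{normal}
We have
$$
\bigl(h^0(N_Z),h^1(N_Z),h^2(N_Z)\bigr)=
\begin{cases}
(n^2,0,0)&\text{for $n$ odd,}\\
(n^2+1,1,0)&\text{for $n$ even.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Let $\Theta_Y=\ker(T_\PP\to N_Y)$ be the sheaf of vector fields on $\PP$ preserving the ideal $I_Y$. In the coordinates \eqref{coord}, a field $\xi$ lies in $\Theta_{X_i}$ if and only if $\xi(y_i)$ and all $\xi(w_k)$ vanish on $X_i$. It lies in $\Theta_E$ if and only if $\xi(y_1)$, $\xi(y_2)$ and all $\xi(w_k)$ vanish on $E$. Since $\xi(y_1y_2)=y_2\xi(y_1)+y_1\xi(y_2)$, we obtain $\Theta_Z=\Theta_{X_1}\cap\Theta_{X_2}\subset\Theta_E$. This gives a filtration
$$
0\ \subset\ \Theta_E/\Theta_Z\ \subset\ T_\PP/\Theta_Z\ \subset\ N_Z .
$$
We claim that its successive quotients are
\begin{equation}\label{graded}
N_{X_1}(-E)\oplus N_{X_2}(-E),\qquad N_E,\qquad T .
\end{equation}
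The middle one is clear, and the other two need only be checked along $E$.

The natural map $\Theta_E\to N_{X_1}(-E)\oplus N_{X_2}(-E)$ has kernel $\Theta_Z$. The fields $y_2\,\partial/\partial y_1$ and $y_2\,\partial/\partial w_k$ generate the first summand and map to zero in the second. By symmetry the map is onto.

The last quotient is the usual description of the sheaf $T^1$ of a normal crossing (cf.\ \cite{F}, \cite{CLM}). A local section $\varphi$ of $N_Z=\mathcal{H}om(I_Z,\OO_Z)$ is given by arbitrary values $\varphi(y_1y_2)$, $\varphi(w_k)$. It comes from a vector field exactly when $\varphi(y_1y_2)$ vanishes on $E$. So $T_\PP/\Theta_Z$ is the kernel of the surjection
$$
N_Z\to T,\qquad
\varphi\mapsto\varphi(y_1y_2)|_E\ \frac{\partial}{\partial y_2}\otimes\frac{\partial}{\partial y_1}.
$$
This map is globally defined: another choice of coordinates \eqref{coord} multiplies $y_i$ by a unit $c_i$ modulo the $w_k$, and hence multiplies $y_1y_2$ by $c_1c_2$ modulo $I_EI_Z$.

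Now \eqref{graded}, Lemma \ref{vanishing} and \eqref{NE} give $h^0(N_Z)=n^2+h^0(T)$ and $h^j(N_Z)=h^j(T)$ for $j\ge1$. Proposition \ref{scrolls}(iii) finishes the proof.
\end{proof}

Let $\HH$ be the Hilbert scheme of subschemes of $\PP$ with the Hilbert polynomial of $Z$. By \eqref{NE}, a small neighbourhood $U$ of $[E]$ in the Hilbert scheme of curves is a ball of dimension $n^2$ parametrizing elliptic normal curves. The origin and the 2-torsion points $P_1,P_2$ extend holomorphically over $U$, so each of these curves carries a union of two scrolls. The unions form a flat family, because the coordinates \eqref{coord} can be chosen holomorphically in the parameters. We obtain a holomorphic map
\begin{equation}\label{Phi}
\Phi:U\to\HH,\qquad\Phi([E])=[Z].
\end{equation}
It is injective, since each curve is the singular locus of the corresponding surface.

\begin{theorem}[Rigidity]\label{rigidity}
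Let $n\ge5$ be odd. Then $\HH$ is smooth of dimension $n^2$ at $[Z]$. All points of $\HH$ near $[Z]$ represent unions of two elliptic scrolls of degree $n$ meeting transversally along an elliptic normal curve. In particular $Z$ has no smoothing in $\PP^{n-1}$.
\end{theorem}

\begin{proof}
Since $\Phi$ is injective, $n^2\le\dim_{[Z]}\HH\le h^0(N_Z)=n^2$, which proves the first assertion. Near $[E]$, the map $\Phi$ is then an injective holomorphic map between manifolds of the same dimension. Hence it is open.
\end{proof}

\section{Smoothing in even degree}
Now let $n$ be even. Then $\tau_i^*L\cong L$, so $\tau_1$ and $\tau_2$ are induced by matrices $a,b\in\operatorname{GL}(V)$. A matrix which fixes every point of an irreducible non-degenerate curve is a scalar. Hence, after rescaling,
$$
a^2=b^2=1,\qquad ba=\eps ab
$$
for a scalar $\eps$, and $a^2=1$ forces $\eps=\pm1$. Consider the algebra $A$ of matrices
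$$
u=u_0+u_1a+u_2ab+u_3b,\qquad u_k\in\CC .
$$
For $[v]\in E$ the vectors $v,av,abv,bv$ represent four distinct points of $E$, so they are independent by \eqref{span}. Thus $\PP(A)=\PP^3$, and
$$
\mu:\PP(A)\times E\to\PP,\qquad([u],[v])\mapsto[uv]
$$
is a morphism. Let $G=\langle P_1,P_2\rangle\cong\ZZ_2\times\ZZ_2$ act on $\PP(A)\times E$ by
$$
P_1\cdot([u],[v])=([ua],[av]),\qquad P_2\cdot([u],[v])=([ub],[bv]).
$$
This action is free, because it is free on $E$, and it leaves $\mu$ invariant. Every $G$-invariant curve $C\subset\PP(A)$ therefore gives a morphism $(C\times E)/G\to\PP$.

In coordinates, the involutions $\alpha(u)=ua$ and $\beta(u)=ub$ of $A$ are
$$
\alpha(u)=(u_1,u_0,\eps u_3,\eps u_2),\qquad\beta(u)=(u_3,u_2,u_1,u_0).
$$
For $t\in\CC$ define $C_t=\{q_1=q_2=0\}\subset\PP(A)$, where
\begin{equation}\label{quadrics}
q_1=2u_0u_2-t(u_1^2+\eps u_3^2),\qquad
q_2=2u_1u_3-t(u_2^2+\eps u_0^2).
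\end{equation}
Apart from the sign $\eps$, these are the classical equations of Heisenberg invariant elliptic quartics. Substitution gives
\begin{equation}\label{swap}
q_1\circ\alpha=\eps q_2,\qquad q_1\circ\beta=q_2,
\end{equation}
so $C_t$ is $G$-invariant.

Recall that a \emph{bielliptic surface of type 2} is a quotient $(C\times E)/(\ZZ_2\times\ZZ_2)$ of a product of elliptic curves, where the group acts faithfully on $E$ by translations, and on $C$ by $-1$ and a translation of order $2$ \cite[List VI.20]{B}.

\begin{proposition}\label{fibres}
Put $S_t=(C_t\times E)/G$.
\begin{enumerate}
\item[{\rm(i)}] The map $\mu$ induces an isomorphism of $S_0$ onto $Z$.
\item[{\rm(ii)}] If $t\ne0$ and $t^4\ne1$, then $S_t$ is a smooth bielliptic surface of type 2.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The curve $C_0=\{u_0u_2=u_1u_3=0\}$ is the reduced quadrilateral with consecutive vertices $1,a,ab,b$. The group $G$ permutes the vertices simply transitively. The sides $\ell_1=\langle1,a\rangle$ and $\ell_2=\langle1,b\rangle$ have stabilizers $\langle P_1\rangle$ and $\langle P_2\rangle$, and the orbit of each consists of itself and the opposite side. Hence $S_0$ consists of the two surfaces $(\ell_i\times E)/\langle P_i\rangle$, glued as in \eqref{glue} along the image of $\{1\}\times E$.

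The map $\mu$ sends $\ell_i\times\{x\}$ isomorphically onto the line $\langle x,x+P_i\rangle$. This identifies $\ell_i\times E$ with the bundle $Y_i$ in the proof of Proposition \ref{scrolls}, compatibly with the involutions. So $\mu$ induces isomorphisms $(\ell_i\times E)/\langle P_i\rangle\to X_i$ which are the identity on $E$. By \eqref{glue} they give an isomorphism $S_0\to Z$.

(ii) The discriminant
$$
\det(\lambda q_1+q_2)=(\eps t^2-\lambda^2)(\eps t^2\lambda^2-1)
$$
has four distinct roots. Thus $C_t$ is a smooth quartic curve of genus $1$ spanning $\PP(A)$, and in particular $G$ acts faithfully on it. The vectors fixed by $\alpha$ form a line in $\PP(A)$. On this line $q_1=\eps q_2$ by \eqref{swap}, so the line meets $C_t$. Therefore $\alpha$ has a fixed point on $C_t$, and for the same reason so does $\beta$. A non-trivial involution of an elliptic curve with a fixed point has the form $p\mapsto c-p$. So $\alpha$ acts as $-1$ for a suitable origin, and $\alpha\beta$ acts as a translation, necessarily of order $2$.
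\end{proof}

\begin{theorem}[Smoothing]\label{smoothing}
Let $n\ge6$ be even. For $t$ in a neighbourhood of $0\in\CC$, the surfaces
$$
Z_t=\{[uv]\ :\ [u]\in C_t,\ [v]\in E\}\subset\PP^{n-1}
$$
form a flat family with $Z_0=Z$. Its members with $t\neq0$ are smooth, linearly normal bielliptic surfaces of type 2 and degree $2n$.
\end{theorem}

\begin{proof}
Over $B=\{t\in\CC:t^4\ne1\}$ the $C_t$ are complete intersection curves, so they form a flat family $\mathcal C$. As $G$ acts freely, $\mathcal S=(\mathcal C\times E)/G$ is flat and proper over $B$, with fibres $S_t$. By Proposition \ref{fibres}(i), the morphism $\mathcal S\to\PP\times B$ induced by $\mu$ is a closed embedding on the fibre over $0$, with image $Z$. A morphism of proper $B$-schemes which is a closed embedding on one fibre is a closed embedding over a neighbourhood of that point \cite[4.6.7]{G}. Hence near $0$ the surfaces $Z_t\cong S_t$ form a flat family in $\PP$. They have degree $\deg Z=2n$, and for $t\ne0$ they are smooth and bielliptic of type 2 by Proposition \ref{fibres}(ii).

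A section of $\OO_Z(1)$ which vanishes on $E$ vanishes at two points of every ruling, and so is zero. Thus $h^0(\OO_Z(1))\le n$. Moreover $h^0(I_Z(1))=0$, since $Z\supset E$. By semicontinuity both statements hold for $Z_t$ with $t$ near $0$, and together they imply that $Z_t$ is linearly normal.
\end{proof}

\begin{cor}
Let $n\ge6$ be even. Then $h^0(N_Z)=n^2+1$ and $h^1(N_Z)=1$, and $\HH$ is smooth of dimension $n^2+1$ at $[Z]$.
\end{cor}

\begin{proof}
By Proposition \ref{normal} it suffices to show that $\dim_{[Z]}\HH>n^2$. Let $W\subset\HH$ be the Zariski open set of smooth surfaces. Theorem \ref{smoothing} applies to every member of the family \eqref{Phi}, so $\Phi(U)\subset\overline W\setminus W$. This boundary is closed and nowhere dense in $\overline W$, and $\Phi$ is injective. Therefore
\[
\dim_{[Z]}\HH\ \ge\ \dim_{[Z]}\overline W\ >\ \dim_{[Z]}(\overline W\setminus W)\ \ge\ n^2.\qedhere
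\]
\end{proof}

\end{document}
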